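\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Pz}{\mathrm P_0}
\newcommand{\Po}{\mathrm P_1}
\newcommand{\cs}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1_{\{|x|\le \cs t\}}}

\begin{document}
\title[Wave structure without velocity weights]{Space-time structure of the nonlinear Boltzmann equation without velocity weights, for all cutoff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

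\begin{abstract}
Lin, Wang and Wu obtained the pointwise wave structure of the three-dimensional Boltzmann equation near a Maxwellian for $0\le\gamma<1$, assuming that the perturbation is small and has $42-34\gamma$ extra powers of velocity decay. We prove this structure for every cutoff potential, $-3<\gamma\le1$, with no velocity decay of the perturbation. For $\gamma<1$ the amplitude may be large, provided that an integral norm is small. The nonlinear solution is bounded by fluid waves, which gain a Gaussian factor in velocity, and by a particle wave, which follows the ray $x=\xi t$ and is damped exactly at the collision frequency $\nu(\xi)$. If the data have $\theta\ge0$ extra powers of decay, the resulting spatial tail is $\br{x/t}^{-\theta}e^{-t\nu(x/t)}$, and we prove a matching lower bound.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
We study the Cauchy problem
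\[
\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,\qquad (t,x,\xi)\in\R^+\times\R^3\times\R^3,
\]
where
\[
Q(F,G)=\frac12\int_{\R^3\times S^2}B\,\{F'G'_*+G'F'_*-FG_*-GF_*\}\,d\xi_*d\Omega .
\]
Primes and stars indicate evaluation at $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$, at $\xi_*$, and at $\xi_*'=\xi+\xi_*-\xi'$. The kernel has Grad's cutoff form
\[
B=|\xi-\xi_*|^\gamma b(\vartheta),\qquad -3<\gamma\le1,\qquad 0<b(\vartheta)\le C\cos\vartheta,\qquad \cos\vartheta=\frac{|(\xi-\xi_*)\cdot\Omega|}{|\xi-\xi_*|}.
\]
Soft potentials, Maxwellian molecules, hard potentials and hard spheres are all included.

Let $\M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, $F=\M+\sqrt\M f$ and $F_0=\M+\eps\sqrt\M f_0$. The problem becomes
\begin{equation}\label{BE}
\partial_tf+\xi\cdot\nabla_xf=Lf+\Gamma(f,f),\qquad f|_{t=0}=\eps f_0,
\end{equation}
with $\Gamma(f,g)=\M^{-1/2}Q(\sqrt\M f,\sqrt\M g)$ and $Lf=2\Gamma(\sqrt\M,f)=-\nu f+Kf$. Here $\nu(\xi)=\int B\M_*\,d\xi_*d\Omega$ is the collision frequency. The functions
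\[
\chi_0=\sqrt\M,\qquad \chi_i=\xi_i\sqrt\M\quad(i=1,2,3),\qquad \chi_4=6^{-1/2}(|\xi|^2-3)\sqrt\M
\]
form an orthonormal basis of $\ker L$. We write $\Pz$ for the orthogonal projection onto $\ker L$, and $\Po=\mathrm{Id}-\Pz$.

\subsection{Notations}
We put $\br\xi=(1+|\xi|^2)^{1/2}$ and use the velocity norms
\[
|g|_{L^\infty_{\xi,\beta}}=\sup_\xi\br\xi^\beta|g(\xi)|,\qquad |g|_q=|e^{q|\xi|^2}g|_{L^2_\xi}.
\]
The symbol $\lesssim$ hides a constant that depends only on fixed parameters, and $\approx$ means that $\lesssim$ holds in both directions. The symbol $*_{x,t}$ denotes convolution over $[0,t]\times\R^3$. The sound speed is $\cs=\sqrt{5/3}$, and
\begin{gather*}
T=1+t+|x|,\qquad \cR=(1+t+|x|^2)^{-1/2},\qquad \ell=\sqrt{1+t}+\big||x|-\cs t\big|,\\
H_D=\exp\Big(-\frac{(|x|-\cs t)^2}{D(1+t)}\Big),\qquad \zeta=\frac{|x-\xi t|}{1+t}.
\end{gather*}
The damped transport operator and its Duhamel integral are
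\[
\Sb^th(x,\xi)=e^{-\nu(\xi)t}h(x-\xi t,\xi),\qquad \T S(t)=\int_0^t\Sb^{t-s}S(s)\,ds,
\]
and $\G^t$ is the semigroup of $L-\xi\cdot\nabla_x$. A \emph{solution} of \eqref{BE} is a Borel function that satisfies $f=\eps\Sb^tf_0+\T(Kf+\Gamma(f,f))$ at every point.

\subsection{Review of previous works and main difficulties}
The pointwise theory goes back to Liu and Yu \cite{LY04,LY06}, who split the hard sphere Green's function into particle-like and fluid-like waves. The nonlinear hard sphere problem in $\R^3$ is treated in \cite{LWW2}. When $\gamma<1$, the mean free path $\br\xi^{1-\gamma}$ is unbounded, and the linear estimates of \cite{LLY,LWW1} pay for spatial decay with velocity weights. This loss obstructs a nonlinear iteration.

Lin, Wang and Wu \cite{LWW} overcame the obstruction for $0\le\gamma<1$ by means of an Enhanced Mixture Lemma and interpolation. Let $f_0$ be supported in $|x|\le1$ and bounded in $L^\infty_{\xi,\beta+\theta}$, where
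\[
\beta>\tfrac32+\gamma,\qquad \theta\ge42-34\gamma .
\]
Put $B_m(z,t)=(1+\frac{z^2}{1+t})^{-m}$. Their main theorem states that, for $\delta>0$, large $m$ and small $\eps$,
\begin{equation}\label{LWW}
\begin{aligned}
|f|_{L^\infty_{\xi,\beta}}\lesssim{}&\eps\big[\Phi_m+(1+t)^{1/2}T^{-\theta/(1-\gamma)}\big]\\
&+\eps^2\mathbf 1_{\{|x|\le(\cs+\delta)t\}}\big[(1+t)^{-1/2}\cR^3+(1+t)^{-5/2}B_1(|x|-\cs t,t)\big].
\end{aligned}
\end{equation}
The profile $\Phi_m=\ind\cR^3+(1+t)^{-3/2}B_m(|x|,t)+(1+t)^{-2}B_m(|x|-\cs t,t)$ is the sum of a Riesz wave, a diffusion wave and a Huygens wave. Chang, Wang and Wu \cite{CWW} have since used the same decomposition in one space dimension, again for $0\le\gamma<1$ and with extra weights.

For soft potentials, decay in global norms is well understood; see \cite{Strain,LWYZ} and the references there. Global solutions with algebraic tails of $F$ are constructed in \cite{DLL}. These results do not locate the waves. For $-2<\gamma<0$ and sufficiently large weights, Lin, Lyu, Wang and Wu \cite{LLWW} proved uniform decay in time, and decay in space outside a large cone.

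Two difficulties must be removed in order to go further. First, no velocity weight can be lost if none is assumed, so interpolation is not available. Second, $L$ has no spectral gap when $\gamma<0$, so the fluid waves cannot be read off from isolated eigenvalues as in \cite{EP,LY06}.

\subsection{Key ingredients and ideas}
\subsubsection{Weights on phase space}
We bound $f$ by a sum $W_*+W_\sharp$ of two functions of $(t,x,\xi)$ that is reproduced, without loss, by transport, by $K$ and by $\Gamma$. The particle weight $W_*$ contains the factor $e^{-\zeta}$. It is compatible with collisions because $|x-\xi t|^2$ is a collision invariant, a fact exploited near vacuum by Illner and Shinbrot \cite{IS}. The time decay of $W_*$ is a Lipschitz envelope of $\nu t$, modelled on a minimization in \cite{Caf}. The fluid weight $W_\sharp$ is a Gaussian in $\xi$ times a maximal function of Peetre type \cite{Pee} of the fluid profile, taken at a scale that grows with $|\xi|$.

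\subsubsection{Reduction to finitely many averages}
We adapt the double Duhamel argument of Vidav \cite{Vid} and Guo \cite{Guo10} to these weights. It shows that a solution is controlled by finitely many of its smooth averages in $(x,\xi)$. By duality, the linearized equation then has to be solved only for test functions. No mixture lemma is needed.

\subsubsection{Fluid waves without a spectral gap}
A test function has Gaussian decay to spare. For such data we use the classical Chapman--Enskog expansion with an initial layer \cite{Grad}. The error is estimated with Kawashima's compensating function \cite{Kaw} and interpolation in velocity, as in \cite{Strain}.

\subsection{Main results}
For $\beta\ge0$ and $|a|<1/4$ let $w(\xi)=\br\xi^\beta e^{a|\xi|^2}$. The basic case is $w=1$. The particle wave, the linear fluid profile and the nonlinear wake are
\[
\mathcal P=e^{-\nu(\xi)t-\zeta},\qquad \Phi=\ind\cR^3+(1+t)^{-2}H_D,\qquad \Psi=\ind(1+t)^{-2}\ell^{-3/2}.
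\]

\begin{theorem}\label{main}
Let $-3<\gamma\le1$, $\beta\ge0$ and $|a|<1/4$. There are $\eps_0,c,D>0$ with the following property. If
\begin{equation}\label{data}
w(\xi)|f_0(x,\xi)|\le e^{-|x|}
\end{equation}
and $0<\eps\le\eps_0$, then \eqref{BE} has a global solution. It is the only solution for which $wf$ is bounded on bounded time intervals, and $F\ge0$ if $F_0\ge0$. For every $m>0$,
\begin{align}
w|f|&\le C_m\Big\{\eps\mathcal P+e^{-c|\xi|^2}\big[\eps\Phi+\eps^2\Psi+\eps T^{-m}\big]\Big\},\label{est1}\\
w|f-\eps\G^tf_0|&\le C_m\eps^2\Big\{\mathcal P+e^{-c|\xi|^2}\big[(1+t)^{-1/2}\Phi+\Psi+T^{-m}\big]\Big\}.\label{est2}
\end{align}
If $\gamma<1$, then for every $A>0$ there is $\delta_A>0$ such that the condition $\eps\le\eps_0$ may be replaced by
\begin{equation}\label{large}
\eps\le A,\qquad \int_{\R^3}\sup_\xi|F_0-\M|\,dx\le\delta_A .
\end{equation}
The constants $C_m$ then depend on $A$.
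\end{theorem}

In the norm used in \eqref{LWW}, the particle wave produces a spatial tail, which can be identified exactly.

\begin{theorem}\label{tail}
Let $-3<\gamma\le1$ and $\beta,\theta\ge0$. Suppose that $|f_0|\le\br\xi^{-\beta-\theta}e^{-|x|}$ and that $\eps>0$ is small. For $t>0$ put
\[
\mathcal E_\theta(t,x)=\br{x/t}^{-\theta}e^{-t\nu(x/t)}.
\]
\begin{enumerate}
\item For every $m$, we have $|f|_{L^\infty_{\xi,\beta}}\le C_m[\eps(\Phi+\mathcal E_\theta+T^{-m})+\eps^2\Psi]$.
\item If $f_0\ge e^{-1}\br\xi^{-\beta-\theta}\mathbf 1_{\{|x|\le1\}}$, then $|f|_{L^\infty_{\xi,\beta}}\ge\frac\eps6\mathcal E_\theta-C_mT^{-m}$ for every $m$.
\item If $\gamma<1$ and $t>0$ is fixed, then $|f|_{L^\infty_{\xi,\beta}}\le C_t\eps\mathcal E_\theta$ for all $x$. For the data in (2), also $|f|_{L^\infty_{\xi,\beta}}\ge\frac\eps{12}\mathcal E_\theta$ for large $|x|$.
\end{enumerate}
\end{theorem}

\begin{remark}
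We have $\Phi\lesssim\Phi_m$ and $\Psi\lesssim\ind(1+t)^{-5/2}B_1(|x|-\cs t,t)$. With $v=x/t$, the identity $\br v^{-\theta}(t\br v^\gamma)^{-\theta/(1-\gamma)}=(t\br v)^{-\theta/(1-\gamma)}$ gives
\[
\mathcal E_\theta\lesssim e^{-ct}T^{-\theta/(1-\gamma)}\qquad(0\le\gamma<1).
\]
Hence \eqref{LWW} holds for all $\beta,\theta\ge0$, with $\delta=0$, and with $e^{-ct}$ in place of $(1+t)^{1/2}$. The exponent $\theta/(1-\gamma)$ is optimal: apply (2) at $t=|v|^{-\gamma}$, $x=tv$, and let $|v|\to\infty$. Nevertheless, by (3), for $0<\gamma<1$ the decay at each fixed time is stretched exponential, even if $\theta=0$.
\end{remark}

\begin{remark}
For $\gamma<0$ and $t\ge1$ we have $\sup_x\mathcal E_\theta\approx t^{-\theta/|\gamma|}$. Thus $\sup_x|f|_{L^\infty_{\xi,\beta}}=O(t^{-3/2})$ for all the data of Theorem \ref{tail} if and only if $\theta\ge3|\gamma|/2$. In any cone $|x|\le Ct$, on the other hand, $\mathcal E_\theta=O(T^{-m})$ for every $\theta\ge0$.
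\end{remark}

\begin{remark}
Taking $a<0$ allows $f_0$ to grow, so Theorem \ref{main} covers every Gaussian tail of $F_0-\M$. The norm in \eqref{large} comes from the large amplitude theory of Duan, Huang, Wang and Yang \cite{DHWY}. We do not claim that $\Psi$ is optimal. Nor do we determine the exact size of the remainder $O(T^{-m})$; for hard spheres, exponential decay outside the wave cone is proved in \cite{LWW2}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{S2} contains estimates for the collision operator and for single Fourier modes. Section \ref{S3} treats the linearized equation and introduces the weights. Both theorems are proved in Section \ref{S4}. The wave interaction estimates used there are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}
From now on we fix $\sigma>0$ such that $q_0:=|a|+4\sigma<1/4$, and we fix $q_1\in(q_0,1/4)$. We write $E=|\xi|^2$, $E_*=|\xi_*|^2$, and similarly for $E'$ and $E_*'$.

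\subsection{Basic properties of $L$ and $\Gamma$}
Since $\nu$ is a multiple of $|\cdot|^\gamma*\M$, it is smooth and radial, with $\nu\approx\br\xi^\gamma$ and $|\partial^\alpha\nu|\lesssim\br\xi^{\gamma-|\alpha|}$. More generally,
\begin{equation}\label{Bint}
\int B\,e^{-\kappa E_*}d\xi_*d\Omega\lesssim\nu(\xi)\qquad\text{for each }\kappa>0 .
\end{equation}
The following facts are classical; see \cite{Grad} for $\gamma\ge0$ and \cite{Guo03} for $\gamma<0$. The operator $L$ is self-adjoint and commutes with the action of $O(3)$. We have $\Pz\Gamma=0$, and
\begin{equation}\label{coer}
\br{Lu,u}\le-c|\nu^{1/2}\Po u|_0^2 .
\end{equation}

Put
\[
\Gamma^+(f,g)=\frac12\int B\sqrt{\M_*}\,(f'g'_*+g'f'_*)\,d\xi_*d\Omega,\qquad n[f]=\int B\sqrt{\M_*}\,f_*\,d\xi_*d\Omega .
\]
Then $\Gamma(f,g)=\Gamma^+(f,g)-\frac12(fn[g]+gn[f])$. Also $K=K_2-K_1$, where $K_1f=\sqrt\M\,n[f]$ and $K_2f=2\Gamma^+(\sqrt\M,f)$ have symmetric kernels $k_1,k_2\ge0$. We write $k=k_2-k_1$ and use the positive majorants
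\[
\bar\Gamma(f,g)=\Gamma^+(f,g)+\tfrac12(fn[g]+gn[f]),\qquad \bar K=K_1+K_2=2\bar\Gamma(\sqrt\M,\cdot).
\]
The next lemma is a version of the kernel estimates in \cite{Grad,Caf}.

\begin{lemma}\label{ker}
Let $0\le q<1/4$ and $k^{(q)}=(k_1+k_2)e^{q|E-E_*|+|\xi-\xi_*|}$. There is $J\in L^1(\R^3)$ such that
\[
k^{(q)}(\xi,\xi_*)\le J(\xi-\xi_*),\qquad \int k^{(q)}(\xi,\xi_*)\,d\xi_*\lesssim\br\xi^{\gamma-2}.
\]
The map $\xi\mapsto k(\xi,\cdot)$ is continuous with values in $L^1(e^{qE_*}d\xi_*)$.
\end{lemma}

\begin{proof}
Let $V=\xi_*-\xi$ and $Y=(E_*-E)/|V|=|V|+2\xi\cdot V/|V|$. Let $\xi_\perp$ be the part of $\xi$ orthogonal to $V$. The definition of $K_1$ and the Hilbert--Carleman formula (derived, for instance, in \cite[Section 2.3]{LWW}) give
\begin{align*}
k_1&=C|V|^\gamma e^{-(|V|^2+Y^2)/8}e^{-|\xi_\perp|^2/2},\\
k_2&=|V|^{-1}e^{-(|V|^2+Y^2)/8}\int_{u\perp V}e^{-|u+\xi_\perp|^2/2}(|V|^2+|u|^2)^{\frac{\gamma-1}2}\,\tilde b\Big(\frac{|u|}{|V|}\Big)du,
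\end{align*}
where $\tilde b$ is bounded by the cutoff assumption. The region $|u|\ge1$ contributes $O(\br{\xi_\perp}^{\gamma-1})$ to the last integral. On $|u|\le1$ we use $|V|^2+|u|^2\ge|V||u|$ and $(1-\gamma)/2<2$, and obtain $O(\br{\xi_\perp}^{\gamma-1}|V|^{(\gamma-1)/2})$. Now $\br\xi\lesssim\br{\xi_\perp}(1+|V|+|Y|)$ and $|E-E_*|\le\frac12(|V|^2+Y^2)$. Therefore
\[
k^{(q)}\lesssim\br\xi^{\gamma-1}|V|^{-(3-\gamma)/2}e^{-c(|V|^2+Y^2)}.
\]
The singularity is integrable because $\gamma>-3$. The average of $e^{-cY^2}$ over the direction of $V$ is $O(\br\xi^{-1})$. This proves both bounds. For fixed $V\ne0$, the function $k(\xi,\xi+V)$ is continuous in $\xi$. The last claim follows by dominated convergence and the continuity of translations in $L^1$.
\end{proof}

Since $E'+E_*'=E+E_*$, we have $\br{\xi'}\br{\xi_*'}\ge\br\xi$, and hence
\begin{equation}\label{ww}
w(\xi')^{-1}w(\xi'_*)^{-1}\le w(\xi)^{-1}e^{|a|E_*}.
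\end{equation}

\begin{lemma}\label{gron}
Let $u\ge0$, let $wu$ be bounded for $t\le\tau$, and suppose that $u\le C\,\T\bar\Gamma(w^{-1},u)$ there. Then $u=0$ for $t\le\tau$.
\end{lemma}

\begin{proof}
Put $w_t=we^{-\lambda t\br\xi^2}$ for $t\le\sigma/\lambda$. By \eqref{ww} and \eqref{Bint}, $\bar\Gamma(w^{-1},w_t^{-1})\lesssim\nu w_t^{-1}$, uniformly in $\lambda$. Also $\int_0^t\nu w_s^{-1}ds\lesssim\lambda^{-1}w_t^{-1}$. For large $\lambda$ we get $\sup w_tu\le\frac12\sup w_tu$ on this time interval. So $u=0$ there, and the argument can be repeated.
\end{proof}

\subsection{Decay of Fourier modes}
Let $L_\eta=L-i\xi\cdot\eta$ and $\varrho=|\eta|^2/(1+|\eta|^2)$. The negative power of $\varrho$ below is wasteful, but it will do no harm.

\begin{lemma}\label{modes}
For $0\le q<q'<1/4$ and $N\ge1$, uniformly in $\eta$,
\begin{align}
|e^{tL_\eta}g|_q&\lesssim(1+t)|g|_q,\label{m1}\\
|e^{tL_\eta}g|_q&\lesssim\varrho^{-N-1}(1+t)^{-N}|g|_{q'},\label{m2}\\
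|e^{tL}\Po g|_q&\lesssim(1+t)^{-N}|g|_{q'}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Let $u=e^{tL_\eta}g$. By \eqref{coer}, Lemma \ref{ker} and Schur's test, there is $R$ such that
\begin{equation}\label{en}
\frac d{dt}|u|_0^2\le-c|\nu^{1/2}\Po u|_0^2,\qquad \frac d{dt}|u|_q^2\le-|\nu^{1/2}u|_q^2+C|\mathbf 1_{\{|\xi|\le R\}}u|_0^2 .
\end{equation}
This gives \eqref{m1}.

For $\eta\ne0$ let $X=\xi\cdot\eta/|\eta|$, and define the skew-adjoint operator of finite rank
\[
Su=\Pz X\Po u-\Po X\Pz u+\kappa\big(\br{u,X\chi_0}\chi_0-\br{u,\chi_0}X\chi_0\big).
\]
On $\ker L$, the first two terms contribute $|\Po Xu|_0^2$ to $\operatorname{Re}\br{SXu,u}$. This vanishes only on multiples of $\chi_0$, where the third term contributes $\kappa|u|_0^2$. For small $\kappa>0$ the form is therefore positive definite on $\ker L$, uniformly in $\eta$ by rotation invariance. Put $I=\frac{|\eta|}{1+|\eta|^2}\br{-iSu,u}$. Since $S$ involves only finitely many moments,
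\[
\frac{dI}{dt}=-2\varrho\operatorname{Re}\br{SXu,u}+O\big(\varrho^{1/2}|\nu^{1/2}\Po u|_0|\nu^{1/2}u|_0\big)\le-c\varrho|\Pz u|_0^2+C|\nu^{1/2}\Po u|_0^2 .
\]
For small $\kappa'>0$, the functional $\mathcal Y_q=|u|_0^2+\kappa'I+\kappa'^2\varrho|u|_q^2$ thus satisfies
\[
\varrho|u|_q^2\lesssim\mathcal Y_q\lesssim|u|_q^2,\qquad \mathcal Y_q'\le-c\varrho|\nu^{1/2}u|_q^2 .
\]
Applied with $q'$, this gives $|u|_{q'}^2\lesssim M:=\varrho^{-1}|g|_{q'}^2$. H\"older's inequality gives $|u|_q^{2+1/N}\lesssim|\nu^{1/2}u|_q^2|u|_{q'}^{1/N}$. Hence
\[
\mathcal Y_q'\le-c\varrho M^{-\frac1{2N}}\mathcal Y_q^{1+\frac1{2N}},\qquad\text{so}\qquad \mathcal Y_q\lesssim M(1+\varrho t)^{-2N}.
\]
This proves \eqref{m2}. If $\eta=0$ and $\Pz u=0$, the same argument with $\mathcal Y_q=|u|_0^2+\kappa'|u|_q^2$ proves \eqref{m3}.
\end{proof}

Let $\mathcal S=\{g:|g|_q<\infty\text{ for all }q<1/4\}$. By \eqref{m3}, the operator $L^{-1}=-\int_0^\infty e^{tL}dt$ maps $\Po\mathcal S$ into itself.

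\section{Linearized Problem}\label{S3}

\subsection{Fluid waves generated by a test function}
A \emph{test function} is a product $\varphi=\varphi_1(x)\varphi_2(\xi)$ with $\varphi_1,\varphi_2\in C_c^\infty(\R^3)$.

\begin{proposition}\label{green}
There is $D_0>0$, depending only on $B$, with the following property. Put
\[
G_k=\ind\cR^{3+k}+(1+t)^{-2-k/2}H_{D_0}.
\]
If $\varphi$ is a test function and $g=\G^t\varphi$, then for all $q<1/4$ and $m>0$,
\[
|g(t,x)|_q\lesssim G_0+T^{-m},\qquad |\Po g(t,x)|_q\lesssim G_1+T^{-m}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Chapman--Enskog expansion.} Fix an integer $N\ge2$, and put $n=4N+1$ and $X=-i\xi\cdot\eta$. Starting from $\Pi_0=\mathrm{Id}$, define linear maps $\Pi_k:\ker L\to\Po\mathcal S$ and $\mathsf A_k:\ker L\to\ker L$, for $1\le k\le n$, by
\[
\mathsf A_k=\Pz X\Pi_{k-1},\qquad \Pi_k=L^{-1}\Big(\sum_{j=1}^{k-1}\Pi_j\mathsf A_{k-j}-\Po X\Pi_{k-1}\Big).
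\]
They are homogeneous polynomials of degree $k$ in $\eta$, and they are equivariant under $O(3)$. By construction, the sums $\Pi=\sum_{k=0}^n\Pi_k$ and $\mathsf A=\sum_{k=1}^n\mathsf A_k$ satisfy $L_\eta\Pi-\Pi\mathsf A=O(|\eta|^{n+1})$ in $\mathcal S$.

Take $\eta=(r,0,0)$. By equivariance, $\mathsf A$ is a scalar on the span of $\chi_2,\chi_3$, and it preserves the span of $\chi_0,\chi_1,\chi_4$. On the latter space, $\mathsf A/r$ is a polynomial whose value at $r=0$ is $-i\Pz\xi_1\Pz$, with simple eigenvalues $0,\pm i\cs$. Hence $\mathsf A=\sum_j\lambda_j(r)\mathsf P_j(r)$, where the eigenvalues and projections are analytic near $r=0$. First order perturbation theory gives
\[
\lambda_j(r)=-ic_jr-d_jr^2+O(r^3),\qquad c_j\in\{0,\pm\cs\},\qquad d_j=-\br{L^{-1}\Po\xi_1e_j,\Po\xi_1e_j},
\]
where $e_j$ is the corresponding unit eigenvector of $\Pz\xi_1\Pz$. Since $e_j$ is not a multiple of $\chi_0$, we have $d_j>0$. Put $D_0=7\max d_j$. Choose $\delta>0$ so small that, for complex $r=r_1+ir_2$ with $|r|\le\delta$,
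\begin{equation}\label{lam}
\operatorname{Re}(\lambda_j(r)+ic_jr)\le-\tfrac12d_jr_1^2+\tfrac32d_jr_2^2 .
\end{equation}
In particular $\|e^{t\mathsf A(\eta)}\|\lesssim e^{-c|\eta|^2t}$ for real $|\eta|\le\delta$. Let $\phi\in C_c^\infty(-\delta,\delta)$ be even and equal to $1$ on $[-\delta/2,\delta/2]$.

\emph{Step 2: initial layer.} Put $y_{-1}=0$. For $0\le k\le n$ define, in this order,
\begin{gather*}
\Pz y_k(t)=-\int_t^\infty\Pz Xy_{k-1}(s)\,ds,\qquad \mathsf a_k=\delta_{k0}\Pz\varphi_2-\Pz y_k(0),\\
\Po y_k(t)=e^{tL}\Big(\delta_{k0}\Po\varphi_2-\sum_{j=1}^k\Pi_j\mathsf a_{k-j}\Big)+\int_0^te^{(t-s)L}\Po Xy_{k-1}(s)\,ds .
\end{gather*}
These are homogeneous polynomials of degree $k$ in $\eta$, and $\partial_ty_k=Ly_k+Xy_{k-1}$. By \eqref{m3} and induction, the coefficients of $y_k$ decay in $\mathcal S$ faster than any power of $t$.

Put $\mathsf a=\sum\mathsf a_k$ and $u=\Pi e^{t\mathsf A}\mathsf a+\sum y_k$. For $|\eta|\le\delta$ we have, in $\mathcal S$, that $u(0)=\varphi_2+O(|\eta|^{n+1})$ and
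\[
(\partial_t-L_\eta)u=(\Pi\mathsf A-L_\eta\Pi)e^{t\mathsf A}\mathsf a-Xy_n=O\big(|\eta|^{n+1-2N}(1+t)^{-N}\big).
\]
Since $n+1-2N=2N+2$, Duhamel's formula and \eqref{m2} give $|e^{tL_\eta}\varphi_2-u|_q\lesssim(1+t)^{-N}$. For $|\eta|\ge\delta/2$ we use \eqref{m2} directly. Thus, for all $\eta\neq0$,
\[
\big|e^{tL_\eta}\varphi_2-\phi(|\eta|)\Pi e^{t\mathsf A}\mathsf a\big|_q\lesssim(1+t)^{-N}.
\]
Multiply by $\hat\varphi_1(\eta)$ and invert the Fourier transform. In the main term, replacing $\hat\varphi_1$ by its Taylor polynomial of degree $2N$ costs $O((1+t)^{-N})$. Up to this error, $g$ is a finite sum of terms
\begin{equation}\label{terms}
\partial_x^\alpha\mathcal G_{ij}(t,x)\,h(\xi),\qquad h\in\mathcal S,\qquad \hat{\mathcal G}=\phi(|\eta|)e^{t\mathsf A(\eta)}.
\end{equation}
Since $\Po\Pi_0=0$, only terms with $|\alpha|\ge1$ occur in $\Po g$.

\emph{Step 3: the kernel $\mathcal G$.} We claim that
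\begin{equation}\label{calG}
|\partial^\alpha_x\mathcal G|\lesssim G_{|\alpha|}+e^{-ct}.
\end{equation}
The argument is a variant of those in \cite{HZ,LY06}. Put $k=|\alpha|$. Integration in $\eta$ gives the bound $(1+t)^{-(3+k)/2}$, so we may assume $t\ge1$ and $|x|\ge\sqrt{1+t}$.

First, let $h$ be analytic near $\{|r|\le\delta\}$, let $p\ge0$ be an integer, and let $z=\rho-c_jt$. Then
\begin{equation}\label{packet}
\Big|\int_\R e^{ir\rho+t\lambda_j(r)}r^ph(r)\phi(r)\,dr\Big|\lesssim t^{-\frac{p+1}2}e^{-z^2/(D_0t)}+e^{-ct}.
\end{equation}
To see this, move the segment $[-\delta/2,\delta/2]$ to the height $r_2=\operatorname{sgn}(z)\min\{|z|/(3d_jt),\delta/2\}$. By \eqref{lam}, the exponential has modulus at most $\exp(-\frac12z\operatorname{Im}r-\frac12d_jt(\operatorname{Re}r)^2)$ on the new contour. The parts with $|\operatorname{Re}r|\ge\delta/2$ contribute $O(e^{-ct})$, and so does the shifted segment if $|r_2|=\delta/2$. Otherwise the shifted segment gives the first term.

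Next, let $\mathsf g_{ij}(t,r)$ be the entries of $e^{t\mathsf A(r,0,0)}$ in the basis $\chi_0,\dots,\chi_4$, and let $\omega=\eta/|\eta|$. By equivariance, the entries of $e^{t\mathsf A(\eta)}$ are
\[
\mathsf g_{pp'},\qquad \omega_i\mathsf g_{1p},\qquad \omega_i\mathsf g_{p1},\qquad \delta_{ij}\mathsf g_{22}+\omega_i\omega_j(\mathsf g_{11}-\mathsf g_{22})
\]
at $r=|\eta|$, where $p,p'\in\{0,4\}$ and $1\le i,j\le3$. The functions $\mathsf g_{1p},\mathsf g_{p1}$ are odd in $r$, the others are even, and $\mathsf g_{11}=\mathsf g_{22}$ at $r=0$. Each entry is therefore a sum of terms $\eta^{\alpha'}|\eta|^{-l}\mathsf g(t,|\eta|)$ with $|\alpha'|=l\le2$. Here $\mathsf g=\sum_jh_j(r)e^{t\lambda_j(r)}$ with analytic $h_j$, and $r^{-l}\mathsf g$ is smooth and even. The inverse Fourier transform of the radial function $\phi\,r^{-l}\mathsf g$ is a constant times $U(t,|x|)/|x|$, where
\[
U(t,\rho)=\int_\R e^{ir\rho}r^{1-l}\mathsf g(t,r)\phi(r)\,dr .
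\]
For $\rho\ge0$ put $\mathcal H=e^{-\rho^2/(D_0t)}+e^{-(\rho-\cs t)^2/(D_0t)}$. By \eqref{packet},
\[
|\partial_\rho^iU|\lesssim t^{-(i+2-l)/2}\mathcal H+e^{-ct},\qquad\text{unless }(l,i)=(2,0).
\]
In the exceptional case we write $U=-\int_\rho^\infty\partial_\rho U$. Two integrations by parts give $|\partial_\rho U|\lesssim t^2\rho^{-2}$, which we use for $\rho\ge e^{ct/2}$. The result is $|U|\lesssim\mathbf 1_{\{\rho\le\cs t\}}+\mathcal H+e^{-ct/3}$. For $|x|\ge\sqrt{1+t}$, and with a smaller $c$, we obtain
\[
\Big|\partial_x^{\alpha+\alpha'}\frac{U(t,|x|)}{|x|}\Big|\lesssim\sum_{i=0}^{k+l}\frac{|\partial^i_\rho U|}{|x|^{1+k+l-i}}\lesssim\ind|x|^{-3-k}+|x|^{-1}t^{-1-k/2}\mathcal H+e^{-ct}.
\]
The first Gaussian in $\mathcal H$ is $O(e^{-ct})$ for $|x|\ge\cs t$, and the second is $O(e^{-ct})$ for $|x|\le\cs t/2$. This proves \eqref{calG}.

\emph{Step 4: conclusion.} For $|x|\le(1+t)^3$ the proposition follows from \eqref{terms} and \eqref{calG}, with $N\ge3m$. For larger $|x|$ we differentiate Duhamel's formula in $\eta$. Each derivative produces a time integral and a factor $\xi$, and the latter is absorbed by lowering $q$. By \eqref{m1}, $|\partial_\eta^\alpha e^{tL_\eta}\varphi_2|_q\lesssim(1+t)^{2|\alpha|+1}$. Hence $|x|^k|g|_q\lesssim(1+t)^{2k+1}$ for every $k$, and so $|g|_q\lesssim T^{-m}$ for $|x|\ge(1+t)^3$.
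\end{proof}

\subsection{Particle and fluid weights}
We regard $\nu$ also as a function of $E=|\xi|^2$. For a parameter $\Lambda\ge1$ put
\[
\mu(E)=\nu(E)\Big(1-\frac\Lambda{4(\Lambda+E)}\Big),\qquad \psi(t,E)=\inf_{E_1\ge0}\big\{t\mu(E_1)+\sigma|E-E_1|\big\}.
\]
The small difference $\nu-\mu$ will absorb the operator $K$ at large velocities. \emph{Unless we say otherwise, all constants below are independent of $\Lambda$.}

\begin{lemma}\label{psi}
The function $\psi$ is subadditive and $\sigma$-Lipschitz in $E$. Moreover,
\begin{gather}
0\le\psi(t,E)\le\psi(t-s,E)+s\mu(E)\quad(0\le s\le t),\qquad \psi(t,0)\ge ct^{2/5}-C,\label{psi1}\\
e^{-\psi(t,E)}\le e^\Lambda e^{-\nu(E)t}+e^{-c(E+t^{2/5})}.\label{psi2}
\end{gather}
\end{lemma}

\begin{proof}
For $\gamma\le0$ the function $\nu$ is nonincreasing, being a convolution of radially nonincreasing functions. For $\gamma>0$ the function $|\cdot|^\gamma$ is subharmonic, so
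\[
|\xi|^{-\gamma}\nu(\xi)=C\int\big|(1,0,0)-z/|\xi|\big|^\gamma\M(z)\,dz
\]
is nonincreasing in $|\xi|$. In both cases $\nu(E)/\sqrt E$ is nonincreasing. The logarithmic derivative of $\mu/\nu$ is at most $1/(12E)$. Hence $\mu(E)/E$ is nonincreasing, so $\mu$ is subadditive, and so is $\psi$.

The Lipschitz bound is clear. The first part of \eqref{psi1} holds because the infimum may be restricted to those $E_1$ with $\mu(E_1)\le\mu(E)$. The second part follows from
\begin{equation}\label{25}
t\mu(E_1)+1+E_1\gtrsim t(1+E_1)^{-3/2}+(1+E_1)\ge t^{2/5}.
\end{equation}

To prove \eqref{psi2}, call $E_1$ \emph{near} if $|E_1-E|\le(1+E)/2$, and \emph{far} otherwise. Let $\kappa\in(0,\sigma/2)$ be small. Suppose first that $t\nu(E)\le\kappa(1+E)$. For far $E_1$ we have $\sigma|E-E_1|\ge t\mu(E)$. For near $E_1$, the bound $|\mu'|\lesssim\nu/(1+E)$ gives
\[
t|\mu(E_1)-\mu(E)|\le C\kappa|E-E_1|\le\sigma|E-E_1|.
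\]
Thus $\psi=t\mu(E)\ge t\nu(E)-\Lambda$.

Now suppose that $t\nu(E)>\kappa(1+E)$. Then $1+E+E_1\lesssim t\mu(E_1)$ for near $E_1$, and $1+E+E_1\lesssim|E-E_1|$ for far $E_1$. By \eqref{25}, $\psi\gtrsim E+t^{2/5}$.
\end{proof}

A \emph{profile of order $N$} is a positive continuous function $\Theta(t,x)$ such that
\begin{equation}\label{prof}
\Theta\lesssim\min\{(1+t)^{-3/2},\br x^{-2}\},\qquad \Theta(s,y)\lesssim(1+|t-s|+|x-y|)^N\Theta(t,x).
\end{equation}
Every profile satisfies $\Theta\gtrsim T^{-N}$ and, uniformly in $y$,
\begin{equation}\label{ray}
\int_0^\infty\nu(\xi)\Theta(s,y+s\xi)\,ds\lesssim\br\xi^{\gamma-1}.
\end{equation}
We define
\[
\Theta^\sharp(t,x,\xi)=\sup_{s\ge0,\ y\in\R^3}\Theta(s,y)\Big(1+\frac{|t-s|+|x-y|}{\br\xi^4}\Big)^{-N}.
\]
Directly from the definition, at a fixed point $(t,x)$,
\begin{equation}\label{sharp}
\Theta\le\Theta^\sharp\lesssim\br\xi^{4N}\Theta,\qquad \Theta^\sharp(\xi_*)\le\max\{1,\br{\xi_*}/\br\xi\}^{4N}\Theta^\sharp(\xi).
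\end{equation}
The weights and the norm attached to $\Theta$ are
\[
W_*=w^{-1}e^{-\psi(t,E)-\zeta},\qquad W_\sharp=w^{-1}e^{-2\sigma E}\Theta^\sharp,\qquad W=W_*+W_\sharp,\qquad \|h\|_\Theta=\sup_{t,x,\xi}\frac{|h|}W .
\]

\begin{lemma}\label{weights}
For $0\le s\le t$ and every $m$,
\begin{gather}
W_*(t-s,x-s\xi,\xi)\le e^{s\mu}W_*(t,x,\xi),\qquad W_\sharp(t-s,x-s\xi,\xi)\lesssim e^{s\nu/2}W_\sharp(t,x,\xi),\label{W1}\\
W_*\lesssim e^{q_0E}T^{-m},\qquad W\lesssim e^{q_0E}\Theta,\label{W2}\\
\bar KW_*\lesssim\nu\br\xi^{-2}W_*,\qquad \bar KW_\sharp\lesssim\nu\br\xi^{-2}W_\sharp,\label{W3}\\
\T(\nu\br\xi^{-2}W_*)\le4(\Lambda^{-1}+\br\xi^{-2})W_*,\qquad \T(\nu W_\sharp)\lesssim W_\sharp .\label{W4}
\end{gather}
On bounded sets of velocities, $W\approx\Theta$.
\end{lemma}

\begin{proof}
The function $\zeta$ is nonincreasing along characteristics, so the first bound in \eqref{W1} follows from \eqref{psi1}. In the second bound, the ratio of the two weights is at most $(1+2s\br\xi^{-3})^N$, and $\br\xi^{-3}\lesssim\nu$.

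For \eqref{W2}, use \eqref{sharp} and $\psi+\zeta\ge\psi(t,0)+\frac{|x|}{1+t}-\sigma E-|\xi|$. The last assertion of the lemma follows.

Since $\br{\xi_*}^2/\br\xi^2\le1+|E-E_*|$, both weights satisfy
\[
V(t,x,\xi_*)\lesssim e^{q_0|E-E_*|+|\xi-\xi_*|}V(t,x,\xi),\qquad V=W_*,W_\sharp .
\]
Lemma \ref{ker} then gives \eqref{W3}. Finally, \eqref{W4} follows from \eqref{W1} and $\nu/(\nu-\mu)=4(\Lambda+E)/\Lambda$.
\end{proof}

In particular,
\begin{equation}\label{TK}
\T\bar KW\le(C_1\Lambda^{-1}+C\br\xi^{-2})W,
\end{equation}
where $C_1$ does not depend on the profile. From now on we assume $\Lambda\ge\Lambda_0:=1+8C_1$.

\subsection{Reduction to finitely many averages}
For functions of $(x,\xi)$ we write
\[
(g\star h)(x)=\iint g(x-y,\xi)h(y,\xi)\,dyd\xi .
\]
The operators $\Sb^t$ and $K$ are symmetric for this pairing. By Lemma \ref{ker}, they are bounded on $e^{-q_1E}L^1_{x,\xi}$ and on $e^{q_1E}L^\infty_{x,\xi}$. The Dyson series of $\G^t$ therefore gives
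\begin{equation}\label{dual}
\varphi\star\G^th=(\G^t\varphi)\star h
\end{equation}
for test functions $\varphi$ and $|h|\lesssim e^{q_1E}$.

\begin{proposition}\label{reduce}
For each profile $\Theta$ there are a finite set $\mathcal F_\Theta$ of test functions and a constant $C$, both independent of $\Lambda$, such that the solution $h=\sum_k(\T K)^kh^0$ of $h=h^0+\T Kh$ satisfies
\[
\|h\|_\Theta\le C\|h^0\|_\Theta+C\max_{\varphi\in\mathcal F_\Theta}\sup_{t,x}\frac{|\varphi\star h(t)|}\Theta .
\]
\end{proposition}

\begin{proof}
By \eqref{W1} and \eqref{W3}, $|(\T K)^kh^0|\le\frac{(Ct)^k}{k!}\|h^0\|_\Theta W$. Restrict all suprema to $t\le\tau$, so that $M=\sup|h|/W$ is finite. No constant or test function below depends on $\tau$.

Given $R$ and $\kappa>0$, Lemma \ref{ker} provides a finite Borel partition $\{\mathcal O_i\}$ of the ball $|\xi|\le R$, and functions $\phi_i\in C_c^\infty$, such that
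\[
\int|k(\xi,\xi_*)-\phi_i(\xi_*)|e^{q_0E_*}d\xi_*\le\kappa\qquad(\xi\in\mathcal O_i).
\]
Put $u_i(t,x)=\int\phi_ih\,d\xi$. By \eqref{prof}, $\T\Theta\le C_R\Theta$ for $|\xi|\le R$. Together with \eqref{W2}, this gives
\begin{equation}\label{approx}
|h-h^0-\T u_i|\le C_R\kappa M\Theta\qquad(\xi\in\mathcal O_i).
\end{equation}
By \eqref{TK}, we can choose $R$ so that $\T\bar KW\le W/4$ for $|\xi|\ge R$. We then choose $\kappa$ small. After absorbing the terms that contain $M$, we have
\begin{equation}\label{first}
M\le C\|h^0\|_\Theta+C\max_i\sup|u_i|/\Theta .
\end{equation}

Apply \eqref{approx} again, with a ball that contains the supports of all the $\phi_i$ and with a new tolerance $\kappa'$. Call the resulting objects $\mathcal O'_l,\phi'_l,u'_l$. Multiply by $\phi_i$, integrate in $\xi$, and substitute $y=s\xi$. We obtain
\[
\Big|u_i-\sum_lN_{il}*_{x,t}u'_l\Big|\le C(\|h^0\|_\Theta+\kappa'M)\Theta,\qquad N_{il}(s,y)=s^{-3}\big(\mathbf 1_{\mathcal O'_l}\phi_ie^{-s\nu}\big)(y/s),
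\]
with $C$ independent of $\kappa'$. Fix $\kappa'$ so small that the term $\kappa'M$ can be absorbed in \eqref{first}.

The kernels $N_{il}$ belong to $L^1((1+s+|y|)^Ndsdy)$. In this space they can be approximated by finite sums of products $\alpha(s)\varphi_1(y)$ of smooth compactly supported functions. Since $|u'_l|\lesssim M\Theta$, \eqref{prof} shows that the resulting error is an arbitrarily small multiple of $M\Theta$, so it is absorbed as well. What remains is a finite sum of terms
\[
\int_0^t\alpha(s)\,\big((\varphi_1\phi'_l)\star h(t-s)\big)(x)\,ds .
\]
Take $\mathcal F_\Theta$ to be the set of these products $\varphi_1\phi'_l$, and use \eqref{prof} once more.
\end{proof}

\subsection{Conclusion of the linearized problem}
Set $D=32D_0$ and $z=(|x|-\cs t)_+$. For $m\ge1$ let $Z_m=e^{-z^2/(D(1+t))}+(1+z)^{-m}$ and
\begin{align*}
\Phi^{(m)}&=\big[\cR^3+(1+t)^{-2}H_D\big]Z_m,\qquad \Theta^{(m)}=\big[\cR^3+(1+t)^{-1}\ell^{-2}\big]Z_m,\\
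\Xi^{(m)}&=\big[(1+t)^{-1/2}\cR^3+(1+t)^{-5/2}H_D+T^{-2}\ell^{-3/2}\big]Z_m .
\end{align*}
Since $\ell\lesssim T\lesssim\ell\sqrt{1+t}$ and $H_D\lesssim(1+t)\ell^{-2}$, we have
\begin{equation}\label{compare}
\Phi^{(m)}\lesssim\Theta^{(m)},\qquad \Xi^{(m)}\lesssim\Theta^{(m)},\qquad (\Theta^{(m)})^2\lesssim\Xi^{(2m)}.
\end{equation}

\begin{lemma}
The functions $\Phi^{(m)},\Theta^{(m)},\Xi^{(m)}$ are profiles of order $20m$.
\end{lemma}

\begin{proof}
Only the second condition in \eqref{prof} needs proof. Put $\Delta=|t-s|+|x-y|$ and $T=T(t,x)$. The three functions are bounded above by $C$ and below by $cT^{-4-m}$. We may thus assume that $T$ is large and that $\Delta\le T^{1/4}$.

The functions $1+t$, $T$, $\cR^{-1}$, $\ell$ and $1+z$ are Lipschitz and at least $1$. Between the two points, each of them changes by a factor of at most $C(1+\Delta)$. Suppose that $H_D(s,y)\ge T^{-4-m}$. Then $(|y|-\cs s)^2\lesssim(1+s)\log T$, which forces $s\approx t\approx T$, and the exponents of $H_D$ at the two points differ by $O(1)$. In all cases, therefore,
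\[
H_D(s,y)\lesssim H_D(t,x)+T^{-4-m}.
\]
This handles the brackets, and also $Z_m$ when $z(s,y)>0$. If $z(s,y)=0$, then $z(t,x)\lesssim\Delta$, so $Z_m(t,x)\gtrsim(1+\Delta)^{-m}$.
\end{proof}

We always use the order $20m$ in the norms attached to these profiles.

\begin{proposition}\label{linear}
If $f_0$ satisfies \eqref{data}, then $\|\G^tf_0\|_{\Phi^{(m)}}\le C_m$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{reduce} with $h^0=\Sb^tf_0$. We have $|h^0|\le W_*$, because $\psi\le\nu t$. For a test function $\varphi$, Proposition \ref{green} gives $|\G^t\varphi|_{q_1}\lesssim\Phi^{(m)}$. By \eqref{prof},
\begin{equation}\label{linav}
|\G^t\varphi|\star|f_0|\lesssim\Phi^{(m)}\int\br y^{20m}|f_0(y)|_{-q_1}dy\lesssim\Phi^{(m)}.
\end{equation}
In view of \eqref{dual}, this bounds the averages.
\end{proof}

\section{Nonlinear Problem}\label{S4}

\subsection{Nonlinear particle and fluid structure}
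The next lemma shows that collisions reproduce the weights.

\begin{lemma}\label{bil}
For every profile $\Theta$,
\begin{align}
\bar\Gamma(W_*,W)&\lesssim\nu\big[\Theta+\br\xi^{-2}+(1+t\br\xi)^{-2}\big]W_*,\label{b1}\\
\bar\Gamma(W_\sharp,W_\sharp)&\lesssim\nu w^{-1}e^{-2\sigma E}(\Theta^\sharp)^2.\label{b2}
\end{align}
Moreover, $n[W]\lesssim\nu\Theta$, $|\bar\Gamma(W,W)|_{-q_1}\lesssim\Theta^2$, and
\begin{equation}\label{b3}
\T\bar\Gamma(W_*,W)\lesssim\big(\Lambda^{-1}+\br\xi^{-2}+\br\xi^{\gamma-1}\big)W_* .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Bint}, a factor $e^{q_0E_*}$ under the collision integral is harmless.

\emph{Particle with particle.} By Lemma \ref{psi},
\[
\psi(t,E')+\psi(t,E_*')\ge\psi(t,E+E_*)\ge\psi(t,E)-\sigma E_*.
\]
Conservation of momentum and energy gives $\zeta'^2+\zeta_*'^2=\zeta^2+\zeta_*^2$. Hence $\zeta'+\zeta'_*\ge\zeta+\frac12\min\{\zeta',\zeta'_*\}$. With \eqref{ww} we get
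\[
W_*(\xi')W_*(\xi'_*)\le W_*(\xi)\,e^{(|a|+\sigma)E_*}\big(e^{-\zeta'/2}+e^{-\zeta'_*/2}\big).
\]
Write $\xi',\xi_*'=\frac12(\xi+\xi_*)\pm\frac12|\xi-\xi_*|\omega$ with $\omega\in S^2$. The image of the measure $\cos\vartheta\,d\Omega$ is a constant multiple of $d\omega$. Uniformly in $p\in\R^3$, we have $\int_{S^2}e^{-|p-r\omega|/2}d\omega\lesssim(1+r)^{-2}$. Therefore
\[
\int b\,\big(e^{-\zeta'/2}+e^{-\zeta'_*/2}\big)d\Omega\lesssim\Big(1+\frac{t|\xi-\xi_*|}{1+t}\Big)^{-2}\lesssim\br{\xi_*}^2\big[\br\xi^{-2}+(1+t\br\xi)^{-2}\big].
\]
This bounds $\Gamma^+(W_*,W_*)$ as required.

\emph{Particle with fluid.} We have $\psi(t,E)\le\psi(t,E')+\sigma(E_*+E'_*)$ and $\zeta\le\zeta'+|\xi_*|+|\xi'_*|$. By \eqref{ww} and \eqref{sharp},
\[
W_*(\xi')W_\sharp(\xi'_*)\lesssim\Theta W_*(\xi)\,e^{(|a|+\sigma)E_*+|\xi_*|}\,\br{\xi_*'}^{4N}e^{|\xi'_*|-\sigma E'_*}\lesssim e^{q_0E_*}\Theta W_*(\xi).
\]
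Only the conservation laws were used. The bound thus also holds with $\xi'$ and $\xi_*'$ interchanged, and for the loss product $W_*(\xi_*)W_\sharp(\xi)$. The other loss product, $W_*(\xi)W(\xi_*)$, obeys the same bound by \eqref{W2}. This proves \eqref{b1}.

\emph{Fluid with fluid.} Both $\br{\xi'}$ and $\br{\xi_*'}$ are at most $\br\xi\br{\xi_*}$. By \eqref{ww} and \eqref{sharp},
\[
W_\sharp(\xi')W_\sharp(\xi_*')\lesssim e^{q_0E_*}w^{-1}e^{-2\sigma E}\Theta^\sharp(\xi)^2,
\]
and likewise for the loss product. This proves \eqref{b2}.

The bounds for $n[W]$ and $|\bar\Gamma(W,W)|_{-q_1}$ follow from \eqref{W2}. To prove \eqref{b3}, treat the term $\br\xi^{-2}$ in \eqref{b1} by \eqref{W4}. For the other two terms use \eqref{W1}, \eqref{ray} and $\int_0^\infty\nu(1+s\br\xi)^{-2}ds\lesssim\br\xi^{\gamma-1}$.
\end{proof}

Let $\mathbb B(f_1,f_2)=\int_0^t\G^{t-s}\Gamma(f_1,f_2)(s)\,ds$. It solves $h=h^0+\T Kh$ with $h^0=\T\Gamma(f_1,f_2)$. By \eqref{dual} and $\Pz\Gamma=0$,
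\begin{equation}\label{Bav}
\varphi\star\mathbb B(f_1,f_2)(t)=\int_0^t(\Po\G^{t-s}\varphi)\star\Gamma(f_1,f_2)(s)\,ds .
\end{equation}

\begin{proposition}\label{Best}
For $m\ge1$, $\|\mathbb B(f_1,f_2)\|_{\Xi^{(2m)}}\le C_m\|f_1\|_{\Theta^{(m)}}\|f_2\|_{\Theta^{(m)}}$.
\end{proposition}

\begin{proof}
Let both norms on the right equal $1$. The order of $\Xi^{(2m)}$ is twice that of $\Theta^{(m)}$, so \eqref{compare} gives $((\Theta^{(m)})^\sharp)^2\lesssim(\Xi^{(2m)})^\sharp$. By \eqref{b2}, \eqref{b3} and \eqref{W4}, $\|h^0\|_{\Xi^{(2m)}}\lesssim1$. By \eqref{Bav}, Proposition \ref{green} and Lemma \ref{conv2} below,
\[
|\varphi\star\mathbb B(f_1,f_2)|\lesssim(G_1+T^{-4-2m})*_{x,t}(\Theta^{(m)})^2\lesssim\Xi^{(2m)}.
\]
Now apply Proposition \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\eps\le\eps_0$]
Take $\Lambda=\Lambda_0$. Raising the order of a profile decreases $\Theta^\sharp$. Hence, by \eqref{compare}, the norm of $\Theta^{(1)}$ is dominated by those of $\Phi^{(1)}$ and $\Xi^{(2)}$. If $\eps_0$ is small, Propositions \ref{linear} and \ref{Best} show that
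\[
f\mapsto\eps\G^tf_0+\mathbb B(f,f)
\]
is a contraction of a ball $\|f\|_{\Theta^{(1)}}\le C\eps$. Its fixed point solves \eqref{BE}.

\emph{The rest of this proof uses the bound $\|f\|_{\Theta^{(1)}}\lesssim\eps$, but not the smallness of $\eps$.} The same two propositions give $\|f\|_{\Theta^{(2m)}}\le C_m(\eps+\|f\|^2_{\Theta^{(m)}})$. By induction over $m=1,2,4,\dots$,
\[
\|\G^tf_0\|_{\Phi^{(2m)}}\le C_m,\qquad \|f-\eps\G^tf_0\|_{\Xi^{(2m)}}\le C_m\eps^2 .
\]
It remains to read off the weights. By \eqref{sharp}, $wW_\sharp\lesssim e^{-\sigma E}\Theta$. By \eqref{psi2} and $T\le(1+t)(1+\zeta+|\xi|)$,
\[
wW_*\le e^\Lambda\mathcal P+C_me^{-cE}T^{-m}.
\]
Inside the cone $|x|\le\cs t$ we have $Z_{2m}=2$. Outside it, $\cR\lesssim(1+t)^{-1}$ and $Z_{2m}\lesssim H_D+T^{-m}$, since either $z\le\sqrt{1+t}$ or $(1+z)^2\gtrsim T$. Consequently
\[
\Phi^{(2m)}\lesssim\Phi+T^{-m},\qquad \Xi^{(2m)}\lesssim(1+t)^{-1/2}\Phi+\Psi+T^{-m}.
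\]
This proves \eqref{est1} and \eqref{est2}.

Uniqueness follows from Lemma \ref{gron}, because $\sqrt\M\lesssim w^{-1}$. For positivity, note that $\mathsf F=\sqrt\M+f$ satisfies, along characteristics,
\begin{equation}\label{pos}
(\partial_t+\xi\cdot\nabla_x+\nu+n[f])\mathsf F=\Gamma^+(\mathsf F,\mathsf F),\qquad \int_0^\infty|n[f](s,y+s\xi,\xi)|\,ds\lesssim\eps .
\end{equation}
The last bound comes from \eqref{ray}. If $F_0\ge0$, the negative part obeys $\mathsf F_-\le C\,\T\Gamma^+(|\mathsf F|,\mathsf F_-)$. It vanishes by Lemma \ref{gron}.
\end{proof}

\subsection{Data of large amplitude}
In this subsection $\gamma<1$, $\eps\le A$ and $\Theta=\Theta^{(1)}$. We put
\[
p=\eps|\Sb^tf_0|\le AW_*,\qquad \delta=\int\sup_\xi|F_0-\M|\,dx .
\]
The function $p$ need not be small, but its collision integrals are.

\begin{lemma}\label{sparse}
Given $A$ and $\kappa>0$, there are $\Lambda\ge\Lambda_0$ and $\delta_A>0$ such that, if $\delta\le\delta_A$, then
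\begin{gather}
\int_0^\infty n[p](s,y+s\xi,\xi)\,ds\le\kappa,\qquad \T\big(\bar Kp+\Gamma^+(p,W)+Wn[p]\big)\le\kappa W,\label{s1}\\
|\varphi|\star p(t)+|\G^t\varphi|\star p(0)+\int_0^t|\Po\G^{t-s}\varphi|\star\bar\Gamma(p,W)(s)\,ds\le\kappa\Theta\qquad(\varphi\in\mathcal F_\Theta).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{ray}, \eqref{TK} and \eqref{b3}. Since $\gamma<1$, we can fix $\Lambda$ and $R_0$ so large that \eqref{s1} holds for $|\xi|\ge R_0$.

Call a function of $(s,y)$ \emph{negligible} if it has the following two properties, uniformly in the data. It is $O(T(s,y)^{-m})$ for every $m$. For each $s_0\in(0,1)$, it tends to zero uniformly on $\{s\ge s_0\}$ as $\delta\to0$. For each $s_0$, a negligible function is bounded by
\begin{equation}\label{negl}
o(1)\Theta^2+C\mathbf 1_{\{s\le s_0\}}\br y^{-24}\qquad(\delta\to0),
\end{equation}
with $C$ independent of $s_0$.

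We claim that $\sup_{|\xi|\le R}(\bar Kp+\Gamma^+(p,W)+n[p])$ is negligible for every $R$. The decay in $T$ follows from \eqref{W2}. The substitution $\xi\mapsto y-s\xi$ gives
\begin{equation}\label{disp}
\int\sqrt\M\,p(s,y,\xi)\,d\xi\le s^{-3}\delta .
\end{equation}
In each collision integral, the part $|\xi_*|\ge R'$ is uniformly small for large $R'$, again by \eqref{W2}. In the other part all velocities are at most $R+R'$, so it is bounded by $C_{R,R'}\bar K(\mathbf 1_{\{|\xi|\le R+R'\}}p)$. This tends to zero uniformly for $s\ge s_0$, by \eqref{disp}, because $p$ is bounded on that ball and $J\in L^1$. The claim follows.

The function $|\bar\Gamma(p,W)|_{-q_1}$ is negligible too. Indeed, large velocities contribute little to this norm by \eqref{W2}. For bounded velocities, the only term not covered by the claim is $p\,n[W]$, which is handled by \eqref{disp}.

By \eqref{negl} and \eqref{prof}, for $|\xi|\le R_0$ the left sides in \eqref{s1} are at most $o(1)+Cs_0$ and $(o(1)+Cs_0)W$. By Proposition \ref{green}, Lemma \ref{conv2} and \eqref{prof}, the time integral in \eqref{s2} is at most $(o(1)+Cs_0)\Theta$. Next, $|\varphi|\star p(t)\lesssim\min\{\delta,T^{-m}\}$ for every $m$, which is $o(1)\Theta$. Finally, $p(0)\le Aw^{-1}e^{-|y|}$ and $p(0)\to0$ in $L^1_{\rm loc}$. So the first inequality in \eqref{linav} gives $|\G^t\varphi|\star p(0)=o(1)\Theta$. Choose first $s_0$ and then $\delta_A$.
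\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under \eqref{large}]
We may assume $\eps_0\le\eps\le A$. For $\lambda\in(0,1)$, apply Lemma \ref{sparse} with $\kappa=\lambda^2/(A+2)$, and put $\widetilde W=p+\lambda W$. The constants $C$ below do not depend on $\lambda$, $\Lambda$ or $A$.

Suppose that $|f_1|,|f_2|\le\widetilde W$. Then
\[
|\Gamma(f_1,f_2)|\le p\,n[\widetilde W]+(A+2)\Gamma^+(p,W)+Wn[p]+\lambda^2\bar\Gamma(W,W).
\]
The function $\T(p\,n[\widetilde W])$ equals $p$ times the integral of $n[\widetilde W]$ along a characteristic. It is at most $(\kappa+C\lambda)p$, by \eqref{s1} and \eqref{ray}. Lemma \ref{bil} and \eqref{W4} give $\T\bar\Gamma(W,W)\le CW$. Hence $h^0=\T\Gamma(f_1,f_2)$ satisfies $|h^0|\le C\lambda\widetilde W$.

The difference $u=\mathbb B(f_1,f_2)-h^0$ solves $u=\T Kh^0+\T Ku$. By \eqref{s1} and \eqref{TK}, $|\T Kh^0|\le C\lambda^2W$. We also have $|\Gamma(f_1,f_2)|\le(A+2)\bar\Gamma(p,W)+\lambda^2\bar\Gamma(W,W)$. So \eqref{Bav}, \eqref{s2} and Lemma \ref{conv2} give
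\[
|\varphi\star u|\le|\varphi\star\mathbb B(f_1,f_2)|+|\varphi\star h^0|\le C\lambda^2\Theta\qquad(\varphi\in\mathcal F_\Theta).
\]
By Proposition \ref{reduce}, $|u|\le C\lambda^2W$. The same argument applies to $u=\eps(\G^t-\Sb^t)f_0$, with $h^0=\eps\Sb^tf_0$ and with \eqref{dual} in place of \eqref{Bav}. Altogether,
\[
|\mathbb B(f_1,f_2)|\le C\lambda\widetilde W,\qquad |\eps\G^tf_0|\le p+C\lambda^2W .
\]
Take $\lambda$ with $C\lambda\le1/8$. Then $f\mapsto\eps\G^tf_0+\mathbb B(f,f)$ is a contraction of the set $\{|f|\le2\widetilde W\}$, in the norm $\sup|f|/\widetilde W$. Its fixed point has $\|f\|_{\Theta^{(1)}}\le2(A+1)\le C_A\eps$. The rest of the previous proof now applies.
\end{proof}

\subsection{The spatial tail}
\begin{proof}[Proof of Theorem \ref{tail}]
Apply Theorem \ref{main} with $w=\br\xi^{\beta+\theta}$. Put $v=x/t$, so that $\zeta=\frac t{1+t}|\xi-v|$.

(1) It suffices to show that $\br\xi^{-\theta}\mathcal P\lesssim\mathcal E_\theta+T^{-m}$. If $|\xi-v|\le\br v/2$, then $\br\xi\approx\br v$ and
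\[
t|\nu(\xi)-\nu(v)|\le C_2(1+t)\br v^{\gamma-1}\zeta .
\]
If moreover $C_2(1+t)\br v^{\gamma-1}\le1$, it follows that $\br\xi^{-\theta}\mathcal P\lesssim\mathcal E_\theta$. If one of the two conditions fails, then
\[
\nu(\xi)t+\zeta\gtrsim\frac t{1+t}(\br\xi+\br v)+t\br\xi^{-3}.
\]
The right side is $\gtrsim|x|$ for $t\le1$, and $\gtrsim\br v+t^{1/4}$ for $t\ge1$. In both cases $\mathcal P\lesssim T^{-m}$.

(2) Here $\mathsf F\ge0$, so we may drop the gain term in \eqref{pos}. For small $\eps$ this gives $\sqrt\M+f\ge\frac12\eps\Sb^tf_0$. At $\xi=v$ we obtain
\begin{equation}\label{low}
|f|_{L^\infty_{\xi,\beta}}\ge\tfrac\eps6\mathcal E_\theta-\br v^\beta\sqrt{\M(v)}.
\end{equation}
If $t\le\br v^4$, then $T\lesssim\br v^5$ and the last term is $O(T^{-m})$. Otherwise $t\nu(v)\gtrsim t^{1/4}\gtrsim T^{1/5}$. Then $\mathcal E_\theta=O(T^{-m})$, and there is nothing to prove.

(3) Consider the linear equation $h=\eps\Sb^tf_0+\T(Kh+\Gamma(f,h))$, in the norm $\sup e^{-\lambda t}|h|/W_*$. By \eqref{W1}, \eqref{W3} and \eqref{b3}, the operator acting on $h$ has norm at most $C(\lambda^{-1}+\eps)$. For large $\lambda$ and small $\eps$ there is thus a solution with $|h|\le2\eps e^{\lambda t}W_*$. By Lemma \ref{gron}, $h=f$.

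For fixed $t$, \eqref{psi2} now gives $w|f|\le C_t\eps\mathcal P$. Since $\gamma<1$, the second condition in the proof of (1) holds for large $|v|$. Hence $\br\xi^{-\theta}\mathcal P\lesssim\mathcal E_\theta+e^{-c_t\br v}\le C_t\mathcal E_\theta$. For bounded $v$ the upper bound is trivial. The lower bound follows from \eqref{low}.
\end{proof}

\section{Some convolution estimates}\label{S5}
Wave interaction estimates of this kind appear in \cite{LWW2,LWW}. We prove the versions used above.

\begin{lemma}\label{conv1}
Let $G_a=\cR^4$, $G_b=(1+t)^{-5/2}H_{2D_0}$, $S_a=\cR^6$ and $S_b=(1+t)^{-2}\ell^{-4}$. Then
\[
(G_a+G_b)*_{x,t}(S_a+S_b)\lesssim(1+t)^{-1/2}\cR^3+(1+t)^{-5/2}H_{16D_0}+T^{-2}\ell^{-3/2}.
\]
\end{lemma}

\begin{proof}
After rescaling $x$ and $D_0$, we may assume $\cs=1$. Put $S=S_a+S_b$. The source is evaluated at $(s,y)$ and the kernel at $(\tau,x-y)$, where $\tau=t-s$. Without arguments, $\cR$ and $\ell$ refer to $(t,x)$. We have $S_b\lesssim T^{-4}$ and
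\[
\|G_a(\tau)\|_{L^1}\lesssim(1+\tau)^{-1/2},\qquad \|G_b(\tau)\|_{L^1}\lesssim1,\qquad \|S(s)\|_{L^1}\lesssim(1+s)^{-3/2}.
\]
In particular, $S$ is integrable on space-time. Also,
\begin{equation}\label{off}
(G_b+S)(s,y)\lesssim(1+s)^{-2}|y|^{-4}\qquad\text{for }|y|\ge2s .
\end{equation}

\emph{The kernel $G_a$.} The set where $\cR(\tau,x-y)\le4\cR$ contributes $O(\cR^4)$. On its complement $\cR(s,y)\lesssim\cR$, so that $S\lesssim\cR^6+(s+\cR^{-1})^{-4}$. The complement therefore contributes at most a constant times
\[
\int_0^t(1+t-s)^{-1/2}\big[\cR^6+(s+\cR^{-1})^{-4}\big]ds\lesssim(1+t)^{-1/2}\cR^3 .
\]

\emph{The kernel $G_b$.} Splitting at $s=t/2$ gives $G_b*_{x,t}S\lesssim(1+t)^{-2}$. This suffices if $|x|\le\sqrt{1+t}$, or if $T$ is bounded. If $|x|\ge4(1+t)$, then $|y|$ or $|x-y|$ is at least $|x|/2$. In that case \eqref{off} gives the bound $|x|^{-4}$, which also suffices.

We may therefore assume $t\ge1$ and $\sqrt{1+t}\le|x|\le4(1+t)$. Then $\lambda:=\ell/20\le t/2$. We consider four contributions.

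(i) \emph{Both sources, $s\le\lambda$.} If $|y|\le2\lambda$, then $||x-y|-\tau|\ge\frac12||x|-t|-\sqrt{1+t}$. This part is $O(t^{-5/2}H_{16D_0})$. By \eqref{off}, the part $|y|\ge2\lambda$ is $O(t^{-5/2}\lambda^{-1})=O(t^{-2}\ell^{-3/2})$.

(ii) \emph{The source $S_a$, $s\ge\lambda$.} Here $S_a\le(\lambda+|y|^2)^{-3}$. Since $\int_0^\infty G_b(\tau,u)\,d\tau\lesssim|u|^{-2}$, this part is at most a constant times
\[
\int|x-y|^{-2}(\lambda+|y|^2)^{-3}dy\lesssim|x|^{-2}\lambda^{-3/2}.
\]
For the last bound, separate $|x-y|\ge|x|/2$ from $|x-y|\le|x|/2$.

(iii) \emph{The source $S_b$, $\lambda\le s\le t-\lambda$.} For nonnegative radial functions on $\R^3$, bipolar coordinates give
\[
(g_1*g_2)(x)\le\frac{2\pi}{|x|}\int_0^\infty rg_1(r)\,dr\int_0^\infty rg_2(r)\,dr .
\]
This part is therefore at most a constant times
\[
\frac1{|x|}\int_\lambda^{t-\lambda}(t-s)^{-1}s^{-5/2}ds\lesssim\frac1{|x|}\Big(t^{-1}\lambda^{-3/2}+t^{-5/2}\log\frac t\lambda\Big)\lesssim|x|^{-2}\lambda^{-3/2}.
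\]

(iv) \emph{The source $S_b$, $\tau\le\lambda$.} If $|x-y|\le2\lambda$, then $\ell(s,y)\ge\ell/2$, and we get $O(t^{-2}\ell^{-4}\lambda)$. If $|x-y|\ge2\lambda$, we use $S_b\lesssim t^{-4}$ and apply \eqref{off} to $G_b$, which gives $O(t^{-4})$. Both are $O(t^{-2}\ell^{-3/2})$.

Finally, $|x|^{-2}\ell^{-3/2}\lesssim T^{-2}\ell^{-3/2}$ if $|x|\ge t/2$. If $|x|\le t/2$, then $\ell\ge t/2$, so $|x|^{-2}\ell^{-3/2}\lesssim t^{-1/2}|x|^{-3}\lesssim(1+t)^{-1/2}\cR^3$.
\end{proof}

\begin{lemma}\label{conv2}
For $m\ge1$, $(G_1+T^{-4-2m})*_{x,t}(\Theta^{(m)})^2\lesssim\Xi^{(2m)}$.
\end{lemma}

\begin{proof}
Put $\widetilde Z=e^{-z^2/(2D_0(1+t))}+(1+z)^{-2m}$. Then
\[
G_1+T^{-4-2m}\lesssim(G_a+G_b)\widetilde Z,\qquad (\Theta^{(m)})^2\lesssim(S_a+S_b)Z_m^2 .
\]
Since $z(t,x)\le z(t-s,x-y)+z(s,y)$, either $z(t-s,x-y)\ge\frac14z(t,x)$ or $z(s,y)\ge\frac34z(t,x)$. Recall that $D=32D_0$, and note that $2(3/4)^2>1$. In both cases
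\[
\widetilde Z(t-s,x-y)\,Z_m(s,y)^2\lesssim Z_{2m}(t,x).
\]
The claim now follows from Lemma \ref{conv1}.
\end{proof}

\end{document}
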